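\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A probabilistic Burnside law in every Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a finitely generated group that satisfies no group law, although one fixed law holds in it with probability $1$ with respect to every finite generating set.

More precisely, for every sufficiently large odd $k$ we exhibit a $3$-generated group $G$ with a non-abelian free subgroup $H$, such that the proportion of solutions of $x^k=1$ tends to $1$ in the balls of every Cayley graph of $G$. The same is true for every non-degenerate random walk. Both statements pass to all finitely generated subgroups of $G$ that are not contained in a conjugate of $H$. In earlier examples, the statement about balls was established for a specially chosen generating set.
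\end{abstract}

\maketitle

\section{Introduction}

A group \textbf{satisfies the law} $w$, where $w$ is a non-trivial element of a free group, if every substitution of group elements into $w$ gives the identity. In a finite group, a law that holds for most substitutions often has to hold for all of them. The best known instance is Gustafson's theorem \cite{Gus}: a finite group in which more than $\frac58$ of the pairs commute is abelian.

To pose such problems for an infinite group $\Gamma$, one samples from a sequence of probability measures $\vec\mu=\{\mu_n\}_{n=1}^\infty$ on $\Gamma$, as in \cite{AMV,Toi,ABGK}. We say that \textbf{$\Gamma$ satisfies $w$ with probability $1$ with respect to $\vec\mu$} if
$$ \lim_{n\to\infty}\ \Pr_{g_1,\dots,g_d\sim\mu_n}\big(w(g_1,\dots,g_d)=1\big)=1, $$
where the $g_i$ are independent. A finitely generated group carries two standard families of such sequences.

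\begin{itemize}
\item \textbf{Balls in Cayley graphs.} For a finite symmetric generating set $S$, let $B_S(n)$ be the set of products of at most $n$ elements of $S$. We write $\vec\mu_{(\Gamma,S)}$ for the sequence of uniform measures on the sets $B_S(n)$.

\item \textbf{Random walks.} A probability measure $\nu$ on $\Gamma$ is \emph{non-degenerate} if its support, which may be infinite, generates $\Gamma$ as a semigroup. We write $\vec\mu_{(\Gamma,\nu)}=\{\nu^{*n}\}_{n=1}^\infty$.
\end{itemize}

Amir, Blachar, Gerasimova and Kozma \cite[Question 13.3]{ABGK} asked whether a law that holds with probability $1$ must hold identically. Goffer and Greenfeld \cite{GG} gave a negative answer. Their group contains a non-abelian free subgroup, and satisfies $x^k=1$ with probability $1$ with respect to the balls of one particular generating set and with respect to all finitely supported non-degenerate random walks. The strongest version of this result known to us is due to Goffer, Greenfeld and Olshanskii \cite[Theorem A]{GGO}. It allows all non-degenerate random walks, but still one generating set. The statement about balls was also obtained, independently, by Atabekyan, Bayramyan and Mikaelian \cite{AB,ABM}. The examples in \cite{ABM} are $3$-generated periodic products.

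The choice of the generating set is a real issue. By \cite[Theorem B]{GGO}, there is a group in which $x^k=1$ holds with limit probability $1$ for one generating set and with limit probability $0$ for another. So the results above do not settle the following question.

\begin{question}\label{que:main}
Suppose that a law holds in a finitely generated group with probability $1$ with respect to all of its Cayley graphs and all of its non-degenerate random walks. Must the group satisfy some law?
\end{question}

We show that the answer is negative.

\begin{theorem}\label{thm:main}
For every sufficiently large odd $k$ there is a $3$-generated group $G$ such that:
\begin{enumerate}
\item $G$ satisfies $x^k=1$ with probability $1$ with respect to $\vec\mu_{(G,S)}$ for \textbf{every} finite symmetric generating set $S$;
\item $G$ satisfies $x^k=1$ with probability $1$ with respect to $\vec\mu_{(G,\nu)}$ for every non-degenerate $\nu$; and
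\item $G$ contains a non-abelian free subgroup, so it satisfies no law.
\end{enumerate}
\end{theorem}

We use the groups constructed in \cite{GG}, and prove a zero--one law for all of their finitely generated subgroups at once.

\begin{theorem}\label{thm:subgroups}
Let $k$ be a sufficiently large odd integer, let $m\geq1$, and let $G=\langle a,b,s_1,\dots,s_m\rangle$ be the group defined in Section \ref{sec:construction}. Then $H=\langle a,b\rangle$ is a proper subgroup of $G$, and is free of rank $2$. Let $\Gamma$ be a non-trivial finitely generated subgroup of $G$, let $S$ be a finite symmetric generating set of $\Gamma$, and let $\nu$ be a non-degenerate measure on $\Gamma$. Then the limits
$$ \lim_{n\to\infty}\frac{\#\{g\in B_S(n)\ |\ g^k=1\}}{\#B_S(n)}
\qquad\text{and}\qquad
\lim_{n\to\infty}\nu^{*n}\big(\{g\in\Gamma\ |\ g^k=1\}\big) $$
exist. Both are $0$ if $\Gamma$ is contained in a conjugate of $H$, and both are $1$ otherwise.
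\end{theorem}

Theorem \ref{thm:main} is the case $m=1$, $\Gamma=G$. We do not estimate the rate of convergence, or the least admissible $k$.

The argument for balls in \cite{GG} counts conjugates of elements of $H$ by their lengths in the defining generators. It takes $m$ so large that $G$ grows much faster than $H$. This comparison is not available for a general $S$, which might for instance consist mostly of elements of $H$. Moreover, the diagram techniques for Burnside groups are tied to the defining generators, and we have no description of geodesics with respect to $S$. Genericity in all Cayley graphs was established by Choi \cite{Choi} for Morse elements of acylindrically hyperbolic groups. That theory does not apply to $G$, whose generic elements have finite order.

We avoid $S$-geodesics altogether. Let $Z=\{g\in G\ |\ g^k\neq1\}$; this is the set of non-trivial elements of conjugates of $H$. Working only with the defining generators, we prove two properties that make sense in every word metric.
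\begin{enumerate}
\item \emph{The set $Z$ is sparse.} For each $r$, after finitely many conjugates of $H$ are removed from $Z$, every ball of radius $r$ contains only $O(r)$ of the remaining elements. In a group of superlinear growth, this forces their density to be small.
\item \emph{Elements of $H$ can be shuffled.} If $t\notin H$ and $h_1,\dots,h_j\in H$ have rapidly increasing lengths, then a product of the $h_i$ in any order, separated by copies of $t$, determines both the order and the factors. If $H$ had positive upper density, the $j!$ orders would yield more elements than a ball can contain.
\end{enumerate}
Alternating products have long been used to compare the growth of a subgroup with that of the ambient group, notably by Dal'Bo, Otal and Peign\'e \cite{DOP}. Our geometric tools come from Olshanskii's book \cite{Ol}.

The paper is organized as follows. Section \ref{sec:diagrams} lists the results on diagrams that we quote, and Section \ref{sec:construction} recalls the construction. Section \ref{sec:H} studies the cosets of $H$ and prepares the second property above. Section \ref{sec:sparse} proves the first one. Theorem \ref{thm:subgroups} is deduced in Section \ref{sec:law}.

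\section{Diagrams over groups}\label{sec:diagrams}

All results in this section are quoted from \cite{Ol}. Lemmas \ref{lem:vK}--\ref{lem:conj} are collected, in the generality needed here, in \cite[Sections 3--4]{GGO}.

\subsection{Presentations of Burnside type}

Let $\calA$ be a finite alphabet and let $G(0)=F(\calA)$. Given $G(i-1)$, choose a set $\calX_i$ of words of length $i$ such that:
\begin{enumerate}[label=(B\arabic*)]
\item no word in $\calX_i$ is conjugate in $G(i-1)$ to a power of a shorter word;
\item if $A,B\in\calX_i$ are distinct, then $A$ is not conjugate in $G(i-1)$ to $B^{\pm1}$.
\end{enumerate}
Let $G(i)$ be the quotient of $G(i-1)$ by the relations $A^k=1$ for $A\in\calX_i$. The words in the sets $\calX_i$ are called \emph{periods}; they are cyclically reduced by (B1). The presentation
\begin{equation}\label{eq:presentation}
G=\Big\langle \calA\ \Big|\ A^k=1\ :\ A\in\bigcup_{i\geq1}\calX_i\Big\rangle
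\end{equation}
is said to be of \emph{Burnside type}.

The theory involves parameters $\beta>\gamma>\epsilon>\zeta>k^{-1}$, each chosen sufficiently small with respect to the preceding ones \cite[\S15.1]{Ol}. The exponent $k$ is odd. We may and do assume that
\begin{equation}\label{eq:parameters}
\beta<10^{-5}\qquad\text{and}\qquad(\epsilon-2\zeta)k\geq1.
\end{equation}

\subsection{Contiguity subdiagrams}

We consider van Kampen diagrams over \eqref{eq:presentation} that are \emph{reduced} in the sense of \cite[\S13]{Ol}. The auxiliary $0$-cells of \cite{Ol} are not counted as cells. The label of a path $p$ is $\phi(p)$ and its length is $|p|$. A subpath of the contour of a diagram is called a \emph{section}.

A \emph{contiguity subdiagram} of a cell $\Pi$ to a section $q$ is a circular subdiagram with contour $p_1q_1p_2q_2$, where $q_1$ is a subpath of $\partial\Pi$ and $q_2$ is a subpath of $q$. Its \emph{degree} is $|q_1|/|\partial\Pi|$. The full inductive definition is in \cite[\S14]{Ol}; only the following properties will be needed.

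\begin{lemma}[{\cite[Theorem 13.1]{Ol}}]\label{lem:vK}
A non-empty word is trivial in $G$ if and only if it is the contour label of a reduced circular diagram.
\end{lemma}

\begin{lemma}[{\cite[Lemmas 15.3 and 15.4]{Ol}}]\label{lem:sides}
In a reduced diagram, let $p_1q_1p_2q_2$ be the contour of a contiguity subdiagram of degree $\psi$ of a cell $\Pi$ to a section. Then $|p_1|,|p_2|<\zeta|\partial\Pi|$ and $|q_2|>(\psi-2\beta)|\partial\Pi|$.
\end{lemma}

\begin{lemma}[{\cite[Corollary 16.1]{Ol}}]\label{lem:gamma}
Let $\Delta$ be a reduced circular diagram with at least one cell, whose contour is divided into at most four sections. Then some cell has disjoint contiguity subdiagrams to these sections, at most one for each section, whose degrees add up to more than $1-\gamma$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 16.2 and its proof]{Ol}; see \cite[Section 4.2]{GGO}}]\label{lem:rank0}
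Let $q$ be a section of a reduced circular diagram. If some cell has a contiguity subdiagram to $q$ of degree at least $\epsilon$, then some cell has a contiguity subdiagram to $q$ of degree at least $\epsilon$ that contains no cells.
\end{lemma}

\subsection{Conjugacy}

The next lemma is obtained by cutting a reduced annular diagram along a short path between its two contours.

\begin{lemma}[{\cite[Theorem 13.2 and Lemma 17.1]{Ol}}]\label{lem:conj}
Let $U$ and $W$ be words that represent conjugate non-trivial elements of $G$. Then there are cyclic shifts $U',W'$ of $U,W$ and a word $T$ such that $U'=TW'T^{-1}$ in $G$ and $|T|<\gamma(|U|+|W|)$.
\end{lemma}

Presentations of Burnside type are the graded presentations of \cite[\S25]{Ol} that have no relators of the second type. Hence the following applies to them.

\begin{lemma}[{\cite[Theorem 26.5]{Ol}}]\label{lem:centralizer}
The centralizer of every non-trivial element of $G$ is cyclic. In particular, a non-trivial element of finite order has a finite centralizer.
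\end{lemma}

\section{The construction}\label{sec:construction}

The following group was introduced in \cite[Section 3]{GG}. Fix $m\geq1$ and put $\calA=\{a,b,s_1,\dots,s_m\}$. At step $i$, let $\calX_i$ be maximal among the sets of words of length $i$ that satisfy (B1), (B2) and:
\begin{enumerate}[label=(B\arabic*),start=3]
\item no word in $\calX_i$ is conjugate in $G(i-1)$ to a word in $a^{\pm1},b^{\pm1}$.
\end{enumerate}
From now on $G$ is the resulting group \eqref{eq:presentation}, and $H=\langle a,b\rangle\leq G$. The exponent sum of $s_1$ defines a surjection $G\to\mathbb Z/k\mathbb Z$ that vanishes on $H$, so $H\neq G$.

\begin{lemma}[{\cite[Section 3]{GG}}]\label{lem:torsion}
Every $g\in G$ either lies in a conjugate of $H$ or satisfies $g^k=1$.
\end{lemma}

\begin{proof}
The property in question passes to powers and to conjugates. We induct on the length $i$ of a word $W$ that represents $g$, the case $i=0$ being trivial. If $W$ is conjugate in $G(i-1)$ to a power of a shorter word, or to a word in $a^{\pm1},b^{\pm1}$, we are done. Otherwise, by the maximality of $\calX_i$, the word $W$ is conjugate in $G(i-1)$ to $A^{\pm1}$ for some $A\in\calX_i$, and so $g^k=1$.
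\end{proof}

Let $X$ be the Cayley graph of $G$ with respect to $\calA$, and let $d$ be its metric. We write $\|g\|=d(1,g)$ and $B(r)=\{g\in G\ |\ \|g\|\leq r\}$. Other generating sets will not appear until Section \ref{sec:law}. We also fix
$$\kappa=10^{-4}.$$

\section{The subgroup $\langle a,b\rangle$}\label{sec:H}

\subsection{Sheets}

The first two statements are from \cite[Section 4]{GG}. We include their short proofs.

\begin{lemma}\label{lem:small contiguity}
Let $q$ be a section of a reduced circular diagram, labeled by a word in $a^{\pm1},b^{\pm1}$. Then every contiguity subdiagram of a cell to $q$ has degree less than $\epsilon$.
\end{lemma}

\begin{proof}
If not, Lemma \ref{lem:rank0} gives a cell with label $A^{\pm k}$ and a contiguity subdiagram to $q$ that has degree at least $\epsilon$ and contains no cells. Let $p_1q_1p_2q_2$ be its contour. The reduced word $\phi(q_1)^{-1}$ is freely equal to $\phi(p_2)\phi(q_2)\phi(p_1)$. So it becomes a word in $a^{\pm1},b^{\pm1}$ after deleting at most $|p_2|$ letters at its beginning and at most $|p_1|$ letters at its end. By Lemma \ref{lem:sides} and \eqref{eq:parameters}, more than $(\epsilon-2\zeta)k|A|\geq|A|$ letters remain. These include a cyclic shift of $A^{\pm1}$, contrary to (B3).
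\end{proof}

\begin{corollary}\label{cor:free}
The subgroup $H$ is free with basis $a,b$.
\end{corollary}

\begin{proof}
If a non-empty reduced word in $a^{\pm1},b^{\pm1}$ were trivial in $G$, a reduced diagram for it would have a cell. Lemma \ref{lem:gamma}, applied with one section, would then contradict Lemma \ref{lem:small contiguity}.
\end{proof}

\begin{definition}
A \textbf{sheet} is a subgraph of $X$ that consists of a coset $gH$ and the edges labeled $a^{\pm1},b^{\pm1}$ between its elements. A \textbf{segment} is a path without backtracking in a sheet.
\end{definition}

By Corollary \ref{cor:free}, every sheet $\xi$ is a tree. We write $d_\xi$ for its own path metric and $[x,y]$ for the segment between $x,y\in\xi$. Distinct sheets are disjoint. The group $G$ permutes the sheets, and the stabilizer of $gH$ is $gHg^{-1}$. For $h\in H$ we put $\|h\|_H=d_H(1,h)$.

A segment can be avoided by going around a relator. The next lemma shows that such detours are very long.

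\begin{lemma}\label{lem:bypass}
Let $q$ be a segment and let $p$ be any path in $X$ with the same endpoints. Then $p$ traverses all but at most $\kappa|p|$ of the edges of $q$. In particular,
\begin{equation}\label{eq:undistorted}
d_\xi(x,y)\leq(1+\kappa)\,d(x,y)\qquad\text{for all vertices $x,y$ of a sheet $\xi$.}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|q|>0$. Let $e(p)$ be the number of edges of $q$ that $p$ does not traverse. We prove that $e(p)\leq\kappa|p|$ by induction on $|p|$.

Take a reduced circular diagram whose contour consists of two sections, which we identify with $p$ and $q^{-1}$. If it has no cells, then $q$ is obtained from $p$ by deleting backtracks, and $e(p)=0$.

Otherwise, by Lemmas \ref{lem:gamma} and \ref{lem:small contiguity}, some cell $\Pi$ has a contiguity subdiagram to $p$ of degree greater than $1-\gamma-\epsilon$. Let $p_1q_1p_2q_2$ be its contour, and put $P=|\partial\Pi|$. The paths $p_1,p_2$ and the complement of $q_1$ in $\partial\Pi$ form a path $t$ with the same endpoints as $q_2$, and $\phi(t)=\phi(q_2)$ in $G$. By Lemma \ref{lem:sides} and \eqref{eq:parameters},
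$$ |t|<(\gamma+\epsilon+2\zeta)P<\tfrac12\kappa P,\qquad |q_2|>(1-\gamma-\epsilon-2\beta)P>0.9P. $$
Let $p'$ be the path in $X$ obtained from $p$ by replacing $q_2$ with $t$. Then $|p'|\leq|p|-P/2$, and $p'$ traverses at most $|t|$ edges that $p$ does not. By induction,
$$ e(p)\leq e(p')+|t|\leq\kappa\big(|p|-\tfrac12P\big)+\tfrac12\kappa P=\kappa|p|. $$
Taking $p$ to be a geodesic gives \eqref{eq:undistorted}.
\end{proof}

The following consequence plays the role of the bound on isolated components in relatively hyperbolic groups \cite{Osin}, for polygons with few sides.

\begin{corollary}\label{cor:polygon}
Consider a closed path in $X$ made of at most four segments, together with other paths of total length at most $M$. If a longest one of these segments has length greater than $2M$, then it lies in the same sheet as another one of them.
\end{corollary}

\begin{proof}
Let $q$ be a longest segment, and suppose that the others lie in sheets different from that of $q$. The rest of the closed path has length at most $3|q|+M$ and traverses at most $M$ edges of $q$. Lemma \ref{lem:bypass} gives $|q|\leq M+\kappa(3|q|+M)$, whence $|q|\leq2M$.
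\end{proof}

\begin{corollary}\label{cor:malnormal}
The subgroup $H$ is malnormal: if $1\neq h\in H$ and $g^{-1}hg\in H$, then $g\in H$.
\end{corollary}

\begin{proof}
Put $f=g^{-1}hg$. The relation $h^jg=gf^j$ gives a closed path made of a segment in $H$, a segment in $gH$, and two paths of length $\|g\|$. The first segment has length at least $j$. For large $j$, Corollary \ref{cor:polygon} gives $gH=H$.
\end{proof}

Put
$$Z=\{g\in G\ |\ g^k\neq1\}.$$
By Lemma \ref{lem:torsion} and Corollary \ref{cor:free}, $Z$ is the set of non-trivial elements of conjugates of $H$, and also the set of elements of infinite order. By Corollary \ref{cor:malnormal}, each $z\in Z$ preserves exactly one sheet, which we denote by $\xi(z)$. Every element that commutes with $z$ preserves $\xi(z)$ as well.

\subsection{Double cosets}

Call a finite non-empty set $E\subseteq G\setminus H$ \textbf{separated} if the double cosets $HxH$, for $x\in E$, are pairwise distinct.

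\begin{lemma}\label{lem:double cosets}
Let $E$ be separated, put $M=\max_{x\in E}\|x\|$, and let $Y$ be a finite set of elements $h\in H$ with $\|h\|_H>8M$. Then the product map $E\times Y\times E\to G$ is injective, its image $EYE$ is disjoint from $E$, and $E\cup EYE$ is separated.
\end{lemma}

\begin{proof}
Let $x,y,x',y'\in E$, $h,h'\in Y$ and $f,f'\in H$. Each equation below defines a closed path, in which we represent elements of $H$ by segments and elements of $E$ by geodesics. The geodesics have total length at most $4M$, and some segment is longer than $8M$. So by Corollary \ref{cor:polygon}, two of the segments lie in the same sheet.

Suppose first that $xhy=f$. The two segments lie in $H$ and $xH$, which are distinct. This contradiction shows that $xhy\notin H$.

Suppose next that $xhy=fx'f'$. The three segments lie in $H$, $xH$ and $xhyH$. These are pairwise distinct, since $x,y,xhy\notin H$. This contradiction shows that $HxhyH\neq Hx'H$.

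Finally, suppose that $fxhyf'=x'h'y'$. The four segments lie in
$$H,\qquad fxH,\qquad x'H,\qquad fxhyH=x'h'y'H.$$
Since $x,y,x',y',x'h'y'\notin H$, the only possible coincidence is $fxH=x'H$. As $E$ is separated, $x=x'$. Then $x^{-1}fx\in H$, so $f=1$ by Corollary \ref{cor:malnormal}. We are left with $hyf'=h'y'$, and separation gives $y=y'$. Now $yf'y^{-1}=h^{-1}h'\in H$, so $f'=1$ and $h=h'$. Thus the double coset $HxhyH$ determines the triple $(x,h,y)$.
\end{proof}

\section{Elements of infinite order are sparse}\label{sec:sparse}

We want to show that few elements of $Z$ lie near a given $g\in G$. If $z\in Z$ is near $g$, we will see that either a geodesic from $1$ to $g$ spends a definite proportion of its length in $\xi(z)$, or $z$ almost fixes the midpoint of this geodesic. Two lemmas are needed first.

\begin{lemma}\label{lem:near sheet}
Let $z\in Z$ and let $p$ be a path from $1$ to $z$. Then there are vertices $v\in p$ and $u\in\xi(z)$ with $d(u,v)\leq\frac12\kappa|p|$.
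\end{lemma}

\begin{proof}
Let $K$ be a cyclically reduced word in $a^{\pm1},b^{\pm1}$ that is conjugate to $z$ in $G$. Apply Lemma \ref{lem:conj} to $\phi(p)$ and $K$. We get a vertex $v$ of $p$, a cyclic shift $K'$ of $K$, and a word $T$ with
$$ v^{-1}zv=TK'T^{-1},\qquad |T|<\gamma(|p|+|K|). $$
Put $u=vT$. Then $u^{-1}zu\in H$, so $u\in\xi(z)$. Since $\|v^{-1}zv\|\leq|p|$, inequality \eqref{eq:undistorted} gives
$$|K|\leq(1+\kappa)\big(|p|+2\gamma(|p|+|K|)\big).$$
Hence $|K|\leq2|p|$, and $d(u,v)\leq|T|\leq3\gamma|p|\leq\frac12\kappa|p|$.
\end{proof}

\begin{lemma}\label{lem:two points}
For every integer $r\geq1$ there is $L(r)$ such that, whenever $\|w\|\geq L(r)$, the set
$$ C=\big\{c\in B(r)\ |\ d(w,cw)\leq\tfrac1{10}\|w\|\big\} $$
lies in a conjugate of $H$ and has at most $12r+1$ elements.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:centralizer}, the centralizers of the non-trivial elements of finite order in $B(r)$ all lie in some ball $B(D)$. Put $L(r)=300r+2D$. We may assume that $C\neq\{1\}$.

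\emph{Step 1: every $c\in C\setminus\{1\}$ lies in $Z$.} Put $e=w^{-1}cw$, so that $\|e\|\leq\frac1{10}\|w\|$. Apply Lemma \ref{lem:conj} to shortest words for $c$ and $e$. A cyclic shift of a word is its conjugate by a word of at most half its length. So $e=y^{-1}cy$ for some $y$ with
$$\|y\|\leq(\tfrac12+\gamma)(\|c\|+\|e\|)\leq r+\tfrac1{10}\|w\|.$$
The element $f=wy^{-1}$ commutes with $c$, and $d(w,f)=\|y\|$. Therefore $\|f\|\geq0.9\|w\|-r>D$, and $c$ has infinite order.

\emph{Step 2: all these elements preserve the same sheet.} By Lemma \ref{lem:near sheet} there is $u\in\xi(c)$ with $\|u\|\leq2r$. The vertex $u'=fu$ also lies in $\xi(c)$, and $d(w,u')\leq\|y\|+2r$. Since $\|w\|\geq300r$,
\begin{equation}\label{eq:u}
\|u\|\leq0.01\|w\|,\qquad d(w,u')\leq0.11\|w\|,\qquad d(u,u')\geq0.88\|w\|.
\end{equation}
Given two non-trivial elements of $C$, join the corresponding segments $[u,u']$ into a closed path, using geodesics through $1$ and $w$. These geodesics have total length at most $0.24\|w\|$. By Corollary \ref{cor:polygon}, the two segments lie in the same sheet $\eta$. Thus $C$ lies in the stabilizer of $\eta$.

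\emph{Step 3: counting.} Fix one pair $u,u'\in\eta$ as in Step 2. By \eqref{eq:undistorted} and \eqref{eq:u}, every $c\in C$ satisfies
$$ d_\eta(u,cu)\leq(1+\kappa)5r\leq6r,\qquad d_\eta(u',cu')\leq(1+\kappa)0.32\|w\|\leq0.33\|w\|. $$
Let $v\in[u,u']$ be the vertex with $d_\eta(u,v)=6r$. Then $cv\in[cu,cu']$, with $d_\eta(cu,cv)=6r$ and $d_\eta(cv,cu')\geq0.86\|w\|$. In the tree $\eta$ we have
$$[cu,cu']\subseteq[cu,u]\cup[u,u']\cup[u',cu'].$$
The vertex $cv$ is at least as far from $cu$ as $u$ is, and at least as far from $cu'$ as $u'$ is. Hence $cv\in[u,u']$. Also $d_\eta(u,cv)\leq12r$. This leaves at most $12r+1$ possibilities for $cv$, and $cv$ determines $c$.
\end{proof}

\begin{proposition}\label{prop:sparse}
For every integer $r\geq1$ there is a set $Z_r$, obtained from $Z$ by removing finitely many conjugates of $H$, with the following property. For every $g\in G$, the set $Z_r\cap gB(r)$ is the union of a set of at most $200$ elements and a set of at most $24r+1$ elements that lies in a left coset of a conjugate of $H$.
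\end{proposition}

\begin{proof}
Put $N=r+\kappa^{-1}r+2L(2r)$. Remove from $Z$ all conjugates of $H$ that contain a non-trivial element of $B(N)$. There are finitely many of them, by Corollary \ref{cor:malnormal}. Let $Z_r$ be what remains.

We may assume that $Z_r\cap gB(r)\neq\emptyset$. Since $Z_r$ is disjoint from $B(N)$, the number $\ell=\|g\|$ satisfies
$$1\leq r\leq\kappa\ell\qquad\text{and}\qquad\ell\geq2L(2r).$$
Fix a geodesic $t$ from $1$ to $g$, and let $w\in t$ be the vertex with $\|w\|=\lceil\ell/2\rceil$. For $z\in Z_r\cap gB(r)$, extend $t$ by at most $r$ edges to a path $p$ from $1$ to $z$, and write $\xi=\xi(z)$. Lemma \ref{lem:near sheet} provides $v\in p$ and $u\in\xi$ with $d(u,v)\leq\kappa\ell$. Call $z$ \emph{long} if $d_\xi(u,zu)>\ell/100$, and \emph{short} otherwise.

\emph{Long elements.} Let $z$ be long. Consider the following path from $u$ to $zu$: go along a geodesic to $v$, along $p$ to $z$, along the translate $zp$ to $zv$, and along a geodesic to $zu$. Its length is at most $|p|+2\kappa\ell\leq2\ell$. By Lemma \ref{lem:bypass}, it traverses more than $\ell/100-2\kappa\ell$ edges of $\xi$. At most $2\kappa\ell$ of these lie on the first and last pieces. The two middle pieces are a terminal part of $p$ and the $z$-translate of the complementary initial part. Since $z$ preserves $\xi$, more than $\ell/100-4\kappa\ell$ steps of $p$ are edges of $\xi$. Therefore $t$ has more than $\ell/100-5\kappa\ell>\ell/200$ edges in $\xi$.

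Sheets are disjoint, so at most $200$ sheets arise in this way. If $z\neq z'$ gave the same sheet, its stabilizer would contain the non-trivial element $z^{-1}z'\in B(2r)$, and so it would have been removed. Thus there are at most $200$ long elements.

\emph{Short elements.} Let $z$ be short. Choose a vertex $v_0\in t$ with $d(v_0,v)\leq r$. Then $d(v_0,u)\leq2\kappa\ell$, so
$$ d(v_0,zv_0)\leq\ell/100+4\kappa\ell\leq0.011\ell. $$
The numbers $\|v_0\|=d(zv_0,z)$ and $\ell-\|v_0\|=d(v_0,g)$ differ by at most $d(v_0,zv_0)+d(z,g)\leq0.0111\ell$. Hence $d(v_0,w)\leq0.00555\ell+\frac12\leq0.006\ell$, and consequently
$$ d(w,zw)\leq0.023\ell. $$
Now fix one short element $z$, if there is any. For every short $z'$, the element $c=z^{-1}z'\in B(2r)$ satisfies
$$d(w,cw)=d(zw,z'w)\leq0.046\ell\leq\tfrac1{10}\|w\|.$$
As $\|w\|\geq L(2r)$, Lemma \ref{lem:two points} shows that there are at most $24r+1$ such elements $c$, all in one conjugate of $H$.
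\end{proof}

\section{The law $x^k=1$ holds almost surely}\label{sec:law}

Until the final proof, $\Gamma$ is an infinite finitely generated subgroup of $G$ that is not contained in any conjugate of $H$. Equivalently, $\Gamma$ preserves no sheet.

\begin{lemma}\label{lem:orbits}
Every $\Gamma$-orbit of sheets is infinite, and $\Gamma$ is not virtually cyclic.
\end{lemma}

\begin{proof}
The kernel of the action of $\Gamma$ on a finite orbit has finite index, so it is non-trivial. A non-trivial element preserves at most one sheet, so the orbit is a single sheet, contrary to our assumption. If $\Gamma$ had a cyclic subgroup $\langle z\rangle$ of finite index, then $z\in Z$ and the orbit of $\xi(z)$ would be finite.
\end{proof}

\subsection{Balls}

Let $S$ be a finite symmetric generating set of $\Gamma$, and put $V(n)=\#B_S(n)$. Recall that $V(n+n')\leq V(n)V(n')$.

\begin{lemma}\label{lem:H negligible}
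For every conjugate $H'$ of $H$, we have $\#\big(H'\cap B_S(n)\big)/V(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
After conjugating $\Gamma$ and $S$, we may assume that $H'=H$. Suppose that, for some $\delta>0$, we have $\#(H\cap B_S(n))\geq2\delta V(n)$ for infinitely many $n$. Choose $t\in S\setminus H$.

We define separated sets $E_0\subseteq E_1\subseteq\cdots$, starting with $E_0=\{t\}$. Suppose that $E_{j-1}$ has been defined, and put $M_j=\max_{x\in E_{j-1}}\|x\|$. Only finitely many $h\in H$ satisfy $\|h\|_H\leq8M_j$, while $V(n)\to\infty$. So there is $n_j$ such that the set
$$ Y_j=\{h\in H\cap B_S(n_j)\ |\ \|h\|_H>8M_j\} $$
has at least $\delta V(n_j)$ elements. Put $E_j=E_{j-1}\cup E_{j-1}Y_jE_{j-1}$. This set is separated by Lemma \ref{lem:double cosets}.

Consider the expressions
\begin{equation}\label{eq:products}
t\,h_{i_1}\,t\,h_{i_2}\,t\cdots h_{i_l}\,t\qquad(l\geq0,\ \ i_1,\dots,i_l\in\{1,\dots,j\}\text{ distinct},\ \ h_i\in Y_i).
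\end{equation}
We claim that they represent pairwise distinct elements of $E_j$. This is clear for $j=0$. For $j\geq1$, an expression either does not involve the index $j$, or has the form $xh_jy$, where $x$ and $y$ are expressions that do not involve it. By induction, the expressions that do not involve $j$ represent pairwise distinct elements of $E_{j-1}$. The claim now follows from Lemma \ref{lem:double cosets}.

There are $j!\prod_{i\leq j}\#Y_i$ expressions \eqref{eq:products} with $l=j$, and all of them lie in $B_S(n_1+\dots+n_j+j+1)$. Therefore
$$ j!\,\delta^j\prod_{i=1}^jV(n_i)\ \leq\ V(n_1+\dots+n_j+j+1)\ \leq\ V(1)^{j+1}\prod_{i=1}^jV(n_i). $$
Thus $j!\,\delta^j\leq V(1)^{j+1}$ for all $j$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:balls}
We have $\#\big(Z\cap B_S(n)\big)/V(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $\Lambda=\max_{s\in S}\|s\|$. Fix an integer $l\geq1$ and put $r=2\Lambda l$, so that $B_S(2l)\subseteq B(r)$. For $n\geq l$, we count the pairs $(z,g)$ with
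$$z\in Z_r\cap B_S(n),\qquad g\in B_S(n),\qquad z\in gB(r).$$
By Proposition \ref{prop:sparse}, each $g$ occurs in at most $24r+201$ pairs. On the other hand, each $z$ lies in $z_0B_S(l)$ for some $z_0\in B_S(n-l)$, and then every $g\in z_0B_S(l)$ forms a pair with $z$. Hence
$$ V(l)\cdot\#\big(Z_r\cap B_S(n)\big)\leq(24r+201)\,V(n). $$
The set $Z\setminus Z_r$ is covered by finitely many conjugates of $H$. So Lemma \ref{lem:H negligible} gives
$$ \limsup_{n\to\infty}\frac{\#\big(Z\cap B_S(n)\big)}{V(n)}\leq\frac{48\Lambda l+201}{V(l)}. $$
A finitely generated group of at most linear growth is virtually cyclic \cite{WvdD}. By Lemma \ref{lem:orbits}, the ratio $V(l)/l$ is therefore unbounded, and the right-hand side can be made arbitrarily small.
\end{proof}

\subsection{Random walks}

The next lemma is of a standard kind; compare \cite[Theorem 1.11]{Toi}. We prove it because we assume neither symmetry nor laziness.

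\begin{lemma}\label{lem:spread}
Let $Q$ be a finitely generated group acting on a set $\Omega$ with all orbits infinite. Let $\nu$ be a non-degenerate measure on $Q$, and let $W_n\sim\nu^{*n}$. Then
$$ \theta_n:=\sup_{\xi,\eta\in\Omega}\Pr(W_n\xi=\eta)\xrightarrow{n\to\infty}0. $$
\end{lemma}

\begin{proof}
The identity
\begin{equation}\label{eq:markov}
\Pr(W_{n+j}\xi=\eta)=\sum_{g\in Q}\nu^{*j}(g)\Pr(W_ng\xi=\eta)
\end{equation}
shows that $\theta_n$ is non-increasing. Let $\theta$ be its limit.

Choose $e\geq1$ with $\nu^{*e}(1)>0$. The sets $\supp\nu^{*ei}$ increase with $i$. Their union $Q_0$ is closed under products and contains the $e$-th power of every element of $Q$, so it is a subgroup. Fix $g_0\in\supp\nu$. For every $g\in Q$, one of $g,gg_0,\dots,gg_0^{e-1}$ lies in $Q_0$, so $Q_0$ has finite index. In particular, $Q_0$ is finitely generated and all of its orbits are infinite.

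Fix $N\geq1$, and let $F$ be the ball of radius $N$ in a Cayley graph of $Q_0$. Then $\#F\xi>N$ for every $\xi\in\Omega$. Choose $j$ with $F\subseteq\supp\nu^{*j}$, and put $\lambda=\min_{g\in F}\nu^{*j}(g)>0$. For fixed $n,\xi,\eta$, the events $W_n\xi'=\eta$ with $\xi'\in F\xi$ are disjoint. So some $g\in F$ satisfies $\Pr(W_ng\xi=\eta)\leq1/N$. By \eqref{eq:markov},
$$\theta_{n+j}\leq\lambda/N+(1-\lambda)\theta_n.$$
Letting $n\to\infty$ gives $\theta\leq1/N$. Since $N$ was arbitrary, $\theta=0$.
\end{proof}

\begin{lemma}\label{lem:walks}
For every non-degenerate measure $\nu$ on $\Gamma$, we have $\nu^{*n}(Z)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Regard $\nu$ as a measure on $G$. By Lemma \ref{lem:orbits}, we may apply Lemma \ref{lem:spread} to the action of $\Gamma$ on the set of sheets. A left coset of a conjugate of $H$ has the form $\{g\ |\ g\xi=\eta\}$, so its $\nu^{*n}$-measure is at most $\theta_n$. The same bound then holds for single elements.

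Fix $l\geq1$, and choose $r$ with $\nu^{*l}(G\setminus B(r))\leq1/l$. By Proposition \ref{prop:sparse}, for every $g\in G$,
$$ \nu^{*l}(g^{-1}Z_r)\leq1/l+\nu^{*l}\big(g^{-1}Z_r\cap B(r)\big)\leq1/l+201\,\theta_l. $$
Averaging over $g\sim\nu^{*(n-l)}$ gives $\nu^{*n}(Z_r)\leq1/l+201\,\theta_l$ for all $n\geq l$. Since $Z\setminus Z_r$ is covered by finitely many conjugates of $H$, its $\nu^{*n}$-measure tends to $0$. Hence
$$\limsup_{n\to\infty}\nu^{*n}(Z)\leq1/l+201\,\theta_l,$$
and the right-hand side tends to $0$ as $l\to\infty$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems \ref{thm:subgroups} and \ref{thm:main}]
We saw in Section \ref{sec:construction} that $H\neq G$, and $H$ is free of rank $2$ by Corollary \ref{cor:free}. Let $\Gamma\leq G$ be non-trivial and finitely generated.

Suppose that $\Gamma$ lies in a conjugate of $H$. Then $\Gamma$ is infinite, and the identity is its only solution of $x^k=1$. So the first limit is $0$. The second limit is $0$ by Lemma \ref{lem:spread}, applied to the action of $\Gamma$ on itself.

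Suppose that $\Gamma$ lies in no conjugate of $H$. If $\Gamma$ is finite, then it is disjoint from $Z$ and satisfies $x^k=1$ identically. If $\Gamma$ is infinite, then both limits are $1$ by Lemmas \ref{lem:balls} and \ref{lem:walks}. This proves Theorem \ref{thm:subgroups}.

Since $H\neq G$, no conjugate of $H$ contains $G$. Taking $m=1$ and $\Gamma=G$ gives Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGK} G.~Amir, G.~Blachar, M.~Gerasimova and G.~Kozma, \emph{Probabilistic laws on infinite groups}, arXiv:2304.09144.

\bibitem{AMV} Y.~Antol\'in, A.~Martino and E.~Ventura, \emph{Degree of commutativity of infinite groups}, Proc. Amer. Math. Soc. \textbf{145} (2017), 479--485.

\bibitem{AB} V.~S.~Atabekyan and A.~A.~Bayramyan, \emph{Probabilistic identities in $n$-torsion groups}, J. Contemp. Math. Anal. \textbf{59} (2024).

\bibitem{ABM} V.~S.~Atabekyan, A.~A.~Bayramyan and V.~H.~Mikaelian, \emph{A continuum of non-isomorphic $3$-generator groups with probabilistic law $x^n=1$}, arXiv:2504.20591.

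\bibitem{Choi} I.~Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.

\bibitem{DOP} F.~Dal'Bo, J.-P.~Otal and M.~Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. \textbf{118} (2000), 109--124.

\bibitem{GG} G.~Goffer and B.~Greenfeld, \emph{Probabilistic Burnside groups}, arXiv:2306.11204.

\bibitem{GGO} G.~Goffer, B.~Greenfeld and A.~Yu.~Olshanskii, \emph{Asymptotic Burnside laws}, arXiv:2409.09630.

\bibitem{Gus} W.~H.~Gustafson, \emph{What is the probability that two group elements commute?}, Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

\bibitem{Ol} A.~Yu.~Olshanskii, \emph{Geometry of defining relations in groups}, Mathematics and its Applications (Soviet Series) 70, Kluwer, Dordrecht, 1991.

\bibitem{Osin} D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

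\bibitem{Toi} M.~C.~H.~Tointon, \emph{Commuting probabilities of infinite groups}, J. Lond. Math. Soc. (2) \textbf{101} (2020), 1280--1297.

\bibitem{WvdD} A.~J.~Wilkie and L.~van den Dries, \emph{An effective bound for groups of linear growth}, Arch. Math. (Basel) \textbf{42} (1984), 391--396.

\end{thebibliography}

\end{document}
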